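\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HZ}{H\underline{\ZZ}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Spanier--Whitehead self-duality at $p=2$]{Spanier--Whitehead self-duality in the $K(n)$-local category at $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
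Let $F$ be a finite subgroup of the Morava stabilizer group $\GG_n$ at $p=2$. We prove that the $K(n)$-local Spanier--Whitehead dual of $E_n^{hF}$ is a suspension of $E_n^{hF}$ if and only if $F\cap\SS_n$ has no element of order four or $n\in\{2,4,8\}$, and we find the suspension in each case. The main step is to determine all $RO(G)$-graded periodicities of $E_n$, at every height and for every cyclic $2$-group $G\subset\SS_n$.
\end{abstract}
\maketitle
\tableofcontents

In the $K(n)$-local category, the Spanier--Whitehead dual of a spectrum $X$ is
\[
DX=F(X,L_{K(n)}S^0).
\]
We study it for $X=E_n^{hF}$, where $E_n$ is Morava $E$-theory and $F$ is a finite subgroup of $\GG_n=\SS_n\rtimes\mathrm{Gal}(\FF_{p^n}/\FF_p)$. At low heights these spectra and their duals occur in finite resolutions of the $K(n)$-local sphere, and they are self-dual up to a shift.

At $n=1$ and $p=2$, Hahn and Mitchell \cite{HM} found $DE_1^{hC_2}\simeq\Sigma^{-1}E_1^{hC_2}$. At $n=2$ the shift is $44$. This is due to Behrens \cite{Beh} for $G_{24}$ at $p=3$, and to Bobkova \cite{Bob}, who proved
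\[
DE_2^{hF}\simeq\Sigma^{44}E_2^{hF}\qquad (p=2,\ F\subseteq G_{48}).
\]

At a general height, Beaudry, Goerss, Hopkins and Stojanoska \cite{BGHS}, together with Clausen \cite{Cl}, identify $DE_n$ equivariantly with the desuspension of $E_n$ by the adjoint representation. The question is then whether this representation can be traded for an integer. At $p=2$ it can for the central $C_2$. Moreno Del Angel \cite{Mor} showed that it can for $C_4$ at heights $2,4,8$ and for $C_8$ at height $4$. He asked whether it always can \cite[Question A]{Mor}, noting that he knew of no counterexample. Our main result answers this at $p=2$, for all heights and all finite subgroups.

\begin{theorem}\label{thm:main}
Let $p=2$ and let $F$ be a finite subgroup of $\GG_n$.
\begin{enumerate}
\item If $F\cap\SS_n$ has no element of order $4$, then $DE_n^{hF}\simeq\Sigma^{-n^2}E_n^{hF}$.
\item If $n\in\{2,4,8\}$, then $DE_n^{hF}\simeq\Sigma^{s_n}E_n^{hF}$, where
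\[
s_2=44,\qquad s_4=1904,\qquad s_8=-522304.
\]
\item In all other cases $DE_n^{hF}$ is not equivalent, even as a spectrum, to any suspension of $E_n^{hF}$.
\end{enumerate}
\end{theorem}

The first spectrum that fails to be self-dual is $E_6^{hC_4}$. The new content of the theorem is (3), together with the groups containing $C_8$ at height $8$. For a given $F$ the shift can be reduced modulo the period of $E_n^{hF}$. For example, $DE_8^{hC_{16}}\simeq\Sigma^{1984}E_8^{hC_{16}}$.

Theorem \ref{thm:main} rests on a complete description of periodicity. Let $G=C_{2^k}\subset\SS_n$ with $k\geq1$. Call $V\in RO(G)$ a \emph{period} of $E_n$ if $\Sigma^VE_n\simeq E_n$ as $E_n$-modules with $G$-action. Put $\Theta_0=0$, and for $1\le j\le k$ put $n_j=n/2^{j-1}$ and
\[
z_j(V)=2\dim V^{C_{2^j}}-\dim V^{C_{2^{j-1}}},\qquad
\Theta_j(V)=\frac{\Theta_{j-1}(V)}{2}+\frac{z_j(V)}{2^{n_j+2}}.
\]

\begin{theorem}\label{thm:lattice}
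A virtual representation $V\in RO(G)$ is a period of $E_n$ if and only if $\Theta_1(V),\dots,\Theta_k(V)$ are all integers.
\end{theorem}

This was known for $C_2$ \cite{HS,HLS} and for $C_4$ at height $2$ \cite{BBHS}. In general, Duan, Hill, Li, Liu, Shi, Wang and Xu \cite{DHL} constructed a finite index subgroup of the group of periods, and proved that $E_n^{hG}$ is $2^{n+k+1}$-periodic. Theorem \ref{thm:lattice} supplies the remaining periods and shows that their integer period is minimal (Corollary \ref{cor:period}).

We construct periods one subgroup at a time, in a Tate form of the slice spectral sequence of Hill, Hopkins and Ravenel \cite{HHR}; compare \cite{MSZ}. The obstructions satisfy a quadratic equation, as in the Picard group computations of \cite{MS,HLS}. We then identify the periods by showing that an Euler characteristic, necessarily an integer, is congruent to $\Theta_j(V)$. The idea of combining Euler characteristics with the Koszul filtration of $BP^{((G))}\langle m\rangle$ comes from Carrick and Hill \cite{CH}, who build on Levy \cite{Levy}. We do not treat odd primes, and we do not determine the periods for $Q_8$. The one case of Theorem \ref{thm:main} which needs $Q_8$ has $n=2$, and there we use \cite{Bob}.

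\section{Background}

\subsection*{Finite subgroups and the dual of $E$}
From now on $p=2$. Let $E=E_n$ be the Morava $E$-theory of the Honda formal group over $\FF_{2^n}$, and let $\fm\subset E_0$ be the maximal ideal. The group $\SS_n$ is the group of units in the maximal order of the division algebra $\mathbb D$ of invariant $1/n$ over $\mathbb Q_2$.

For a finite $F\subset\GG_n$ put $F_0=F\cap\SS_n$. This group acts on $E_2/\fm$ (the degree $2$ part of $E_*/\fm$) by a character with values in $\FF_{2^n}^\times$, whose kernel is the Sylow $2$-subgroup $P$ of $F_0$. By \cite{Hew}, either $P$ is cyclic of order $2^k$ with $2^{k-1}\mid n$, or $P\cong Q_8$ and $n\equiv2 \bmod 4$. We use three facts about duals.

\begin{itemize}
\item[(D1)] For a $K(n)$-local spectrum $X$ with $F$-action, the norm $X_{hF}\to X^{hF}$ is a $K(n)$-equivalence \cite{HSa}. Hence $DE^{hF}\simeq(DE)^{hF}$.
\item[(D2)] There is an equivalence of $E$-modules $DE\simeq\Sigma^{-n^2}E$ which is $\GG_n$-equivariant on homotopy groups \cite[Proposition 16]{Str}.
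\item[(D3)] For $G=C_{2^k}\subset\SS_n$ with $k\ge1$ there is a $G$-equivalence $DE\simeq\Sigma^{-\fg}E$, where $\fg$ is the sum of $n^2/2^{k-1}$ copies of the real regular representation of $G/C_2$. See \cite{BGHS,Cl} and \cite[Theorem A]{Mor}. The last reference treats maximal cyclic $2$-subgroups, and the general case follows by restriction.
\end{itemize}

\subsection*{Real bordism}
Fix $G=C_{2^k}$ with $k\geq 1$ and generator $\gamma$, and write $n=2^{k-1}m$. The integer $m$ need not be odd. The letter $K$ denotes a nontrivial subgroup of $G$, and $H$ denotes the subgroup of index two in $K$. We write $\rho$ and $\sigma$ for the regular and sign representations of the group at hand, and $|V|$ for $\dim V$.

We work in $2$-local genuine equivariant spectra, and regard $E$ as cofree. The symbol $\pi_*X$ means underlying homotopy. We use the regular slice filtration $P_{\geq d}$, which is multiplicative \cite{Ull}. Here $P_{\geq0}$ is the connective cover $\tau_{\ge0}$, and $P^0_0X=H\underline\pi_0X$.

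Let $M=N_{C_2}^GMU_{\mathbb R}$. The ring $\pi_*M$ carries a $2$-typical formal group law $\cF$. For the generator $g=\gamma^{[G:K]}$ of $K$ there is a strict isomorphism $\cF\to\cF^g$, given by the $\cF^g$-sum of $x$ and terms $t_j^Kx^{2^j}$ for $j\geq1$. This isomorphism is the composite of $[G:K]$ conjugates of the one for $G$, and for $K=C_2$ it is $-[-1]_\cF(x)$. In particular
\begin{equation}\label{eq:indec}
t_j^K\equiv\sum_{0\le a<[G:K]}\gamma^at_j^G \quad\text{modulo decomposables.}
\end{equation}
We need the following results of \cite[\S\S2.4, 5--7, 9]{HHR}; see \cite{BHSZ} for the generators $t_j^K$.

\begin{itemize}
\item[(M1)] We have $\pi_*M=\ZZ_{(2)}[\gamma^ar_i: i\geq1,\ 0\le a<|G|/2]$, where $|r_i|=2i$ and $\gamma^{|G|/2}r_i=(-1)^ir_i$. We may take $r_{2^j-1}=t_j^G$. Every $f\in\pi_{2i}M$ lifts uniquely to $\bar f\in\pi_{i\rho}^{C_2}M$, and so has a norm $N^Kf\in\pi^K_{i\rho}M$.

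\item[(M2)] For a set $I$ of positive integers let $Z_I=M/(G\cdot\bar r_i:i\in I)$. If $I$ contains all of them, then $Z_I\simeq\HZ$. A connective $M$-module $X$ has a decreasing filtration whose $d$-th stage is slice $\geq2d$, with quotients
\[
(X\wedge_MZ_I)\wedge W_d(I).
\]
Here $W_d(I)$ is a wedge of spheres indexed by the monomials of degree $2d$ in the $\gamma^ar_i$ with $i\in I$, taken up to sign. An orbit with stabilizer $K$ contributes $G_+\wedge_KS^{(2d/|K|)\rho}$. If $X\wedge_MZ_I\simeq\HZ$, this is the slice filtration. The same holds over any subgroup. As a consequence, restriction identifies $\pi^K_{i\rho}M$ with the $K$-invariants of $\pi_{i|K|}M$, twisted by the orientation character of $i\rho$.

\item[(M3)] We have $\Phi^KN^Kt_j^K=0$. In the slice spectral sequence of the $K$-spectrum $M$ with $a_\sigma$ inverted, the first differential on $u_{2\sigma}^{2^{j-1}}$ has length $1+(2^j-1)|K|$. Its target is $a_\sigma^{2^j}a_{\rho-1}^{2^j-1}N^Kt_j^K$.
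\end{itemize}

Statement (M3) is \cite[Theorem 9.9]{HHR} for $N_{C_2}^KMU_{\mathbb R}$, pushed forward to $M$. That theorem uses other generators, and its targets generate the kernel of the map to $\pi_*MO$. The class $N^Kt_j^K$ lies in this kernel because $\Phi^KN_{C_2}^KBP_{\mathbb R}=H\FF_2$, and it is indecomposable. So the two choices agree modulo the earlier targets.

Let $J=\{1,3,\dots,2^m-1\}$, and put
\[
Z=Z_J,\qquad B=Z_{\mathbb N\setminus J}=BP^{((G))}\langle m\rangle .
\]
Then $B\wedge_MZ\simeq\HZ$, and $\pi_*B=\ZZ_{(2)}[\gamma^at_j^G:j\le m]$ is both a quotient and a subring of $\pi_*M$. We use no ring structure on the spectrum $B$. The module $Z$ is a smash product of norms of cofibers, which gives it the following Koszul cell structure (see also \cite{CH}).

\begin{itemize}
\item[(M4)] As a $K$-equivariant $M$-module, $Z$ has finitely many cells. Those which are not induced from $H$ have the form $M\wedge S^U$. They are indexed by the subsets of $\{\gamma^at_j^G: j\le m,\ 0\le a<[G:K]\}$, and $|U^K|$ is the sum of $2^j$ over the elements of the subset.
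\end{itemize}

Finally, suppose $G\subset\SS_n$. Hahn and Shi \cite{HS} construct a $G$-equivariant homotopy ring map $M\to E$ and a unit in $\pi_\rho^{C_2}E$. The norm of this unit shows that $\rho$ is a period of $E$.

\section{Action of finite groups on $E$-modules}

We first show that an equivalence of fixed point spectra forces an equivariant equivalence of modules, and that the latter is controlled by the Sylow subgroup.

\begin{lemma}\label{lem:modules}
Let $X$ be a suspension of $E$ as an $E$-module, equipped with any semilinear action of a finite group $F\subset\GG_n$. For $s\in\ZZ$ the following are equivalent.
\begin{itemize}
\item[(a)] There is an equivalence of spectra $X^{hF}\simeq\Sigma^sE^{hF}$.
\item[(b)] Some class in $\pi_sX^{hF}$ maps to a generator of $\pi_*X$.
\item[(c)] Some class in $\pi_sX^{hP}$ maps to a generator, and $F_0$ acts trivially on $\pi_sX/\fm$.
\end{itemize}
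\end{lemma}

\begin{proof}
A class as in (b) gives an equivariant equivalence $\Sigma^sE\to X$, so (b) implies (a) and (c).

Assume (a), and let $\mathbf K=E/\fm$ be periodic Morava $K$-theory. The unit of $E^{hF}$ corresponds to a class $x\in\pi_sX^{hF}$ with nonzero Hurewicz image in $\mathbf K_*X^{hF}$. The group $\mathbf K_*X$ is a module over $\pi_0L_{K(n)}(E\wedge E)$, which is the ring of continuous functions $\GG_n\to E_0$ \cite{DH}. The translation action of $F$ on $\GG_n$ has a clopen fundamental domain, so $\mathbf K_*X$ is an induced $F$-module. By (D1), the map $\mathbf K_*X^{hF}\to\mathbf K_*X$ is then the algebraic norm on coinvariants, and is injective. Since $\fm$ annihilates $\mathbf K_*X$, the image of $x$ does not lie in $\fm\pi_*X$. This proves (b).

Assume (c), with class $x$. Every $\bar c\in\FF_{2^n}$ lifts to some $c\in\pi_0E^{hP}$: take the norm of a lift of its $|P|$-th root. Modulo $\fm$, the transfer of $cx$ from $P$ to $F$ is
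\[
[F_0:P]\sum_{g\in F/F_0}g(\bar c)\,g(\bar x).
\]
The index is odd and $F/F_0$ acts faithfully on $\FF_{2^n}$. By independence of characters the sum is nonzero for some $\bar c$, which gives (b).
\end{proof}

For a cyclic $2$-group $K\subset\SS_n$, let $\LL_K(E)\subset RO(K)$ be the group of periods. It consists of those $V$ for which some class in $\pi_V^KE$ is an underlying unit.

\section{Periods of $E$: first steps}

\subsection*{Fixed primes}
For $X=M$ or $X=B$, set
\[
S_K(X)=\pi_*X/(2,\ gf-f: g\in K,\ f\in\pi_*X).
\]
This is a polynomial ring over $\FF_2$ on the $\gamma^ar_i$ with $0\le a<[G:K]$, where $i\in J$ if $X=B$. Classes of degree $2w$ are said to have \emph{weight} $w$. The ring $S_K(B)$ has
\[
\nu=m[G:K]=2n/|K|
\]
variables, and we write $\omega$ for the sum of their weights. When $K$ is understood we write $t_j$ for $t_j^K$.

A \emph{$K$-fixed prime} is a homogeneous prime $\fp$ of $S_K(M)$, viewed also as a prime of $\pi_*M$. By its \emph{height} we mean the height of $\cF$ over its residue field. Let $\mu(\fp)$ be the least $j$ with $t_j\notin\fp$. All localizations of graded rings are homogeneous.

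\begin{lemma}\label{lem:algebra}
\begin{enumerate}
\item The $t_j$ are part of a set of polynomial generators of $S_K(M)$.
\item A $K$-fixed prime $\fp$ has height $\mu(\fp)|K|/2$.
\item The sequence $t_1,\dots,t_\nu$ is regular in $S_K(B)$. The quotient is finite, with top weight $2^{\nu+1}-2-\nu-\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:indec}. Over the residue field of $\fp$, the isomorphism $\cF\to\cF^g$ becomes an automorphism $\zeta$ of $\cF$ with $\zeta^{|K|/2}=-1$. The endomorphism $\zeta-1$ has height $\mu(\fp)$, and $(\zeta-1)^{|K|/2}$ is $2$ times a unit. This gives (2).

For (3), which is close to \cite[\S3]{CH}, consider a homogeneous prime of $S_K(B)$ containing $t_1,\dots,t_\nu$. By (2) its height exceeds $n$. So, modulo this prime and terms of degree $\geq2^{n+1}$, the law $\cF$ and its conjugates are additive and $[-1]_\cF(x)=x$. The composite of the $|G|/2$ polynomials $x+\sum_{j\le m}(\gamma^at_j^G)x^{2^j}$ is therefore congruent to $x$. It has degree at most $2^n$, so it equals $x$, and each of the polynomials is linear. Hence the prime contains all the variables. Thus $t_1,\dots,t_\nu$ is a system of parameters in a polynomial ring, so it is regular, and the quotient has top weight $\sum_{j\le\nu}(2^j-1)-\omega$.
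\end{proof}

Let $\fp$ be a $K$-fixed prime of finite height, and let $X$ be an $M$-module. Define the $K$-spectrum $X_\fp$ by inverting $N^Kf$ for all homogeneous $f\notin\fp$. Then $\pi_*X_\fp=(\pi_*X)_\fp$, and $M_\fp$ is a commutative algebra in $K$-spectra.

By (M3) and Lemma \ref{lem:algebra}(2), $\Phi^{K'}M_\fp=0$ for all $1\neq K'\subseteq K$. So if $\lambda$ is a faithful rotation representation, some power $a_\lambda^e$ vanishes in $\pi_\star^K M_\fp$. It follows that
\begin{equation}\label{eq:retract}
\text{every $M_\fp$-module $Y$ is a retract of } F(S(e\lambda)_+,Y).
\end{equation}
In particular $M_\fp$-modules are cofree, and $X_\fp$ is compatible with restriction to subgroups.

\subsection*{A Tate spectral sequence}
For a $K$-spectrum $X$ define
\[
T(X)=(X^H)^{tK/H}.
\]
The functor $T$ is exact and lax monoidal, and it receives a map from $\Phi^K$. It kills spectra induced from $H$, so $T(\Sigma^UX)\simeq\Sigma^{|U^K|}T(X)$.

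Let $\cE_r(X)$ be the spectral sequence of the tower $T(P_{\geq w|K|}X)$. We call $w$ the weight and the homotopy degree the stem. The differential $d_r$ raises the weight by $r$ and lowers the stem by one. If $X$ is an $M$-module, then $\cE_r(X)$ is a differential module over $\cE_r(M)$. Moreover $\cE_r(X_\fp)=\cE_r(X)_\fp$, since $\Sigma^\rho$ shifts slices by $|K|$ and $T$ commutes with filtered colimits of uniformly bounded spectra.

Let $X=M$ or $B$. In the slices given by (M2), only monomials fixed up to sign by $K$ contribute to $T$. These are the norms of the monomials of $S_K(X)$, and each contributes a suspension of $H\ZZ^{tC_2}$. The norm is additive modulo transfers, so
\[
\cE_1(X)=S_K(X)[u^{\pm1}].
\]
Here $u=u_{2\sigma}/a_\sigma^2$ has stem $2$ and weight $0$. An element $f\in S_K(X)$ of weight $w$ is represented by $N^Kf$, and is a permanent cycle of stem $w$. The reduction of $N^Kf$ to $S_K(X)$ is $f^{|K|/2}$. Thus an invariant underlying class lies in a fixed prime $\fp$ if and only if its class in $\cE_1$ does.

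By (M3) and Lemma \ref{lem:algebra}, for $2^{j-1}\le r<2^j$ we have
\begin{equation}\label{eq:pages}
\cE_r(X)=S_K(X)/(t_1,\dots,t_{j-1})\,[u^{\pm2^{j-1}}],\qquad d_{2^j-1}\big(u^{2^{j-1}}\big)=t_j,
\end{equation}
and $d_r=0$ for the other $r$ in this range. For $X=B$ we use this only up to the page $\cE_{2^\nu}$. Note that $\cE_r(X_\fp)=0$ for $r=2^{\mu(\fp)}$. A class that survives to a zero page is a boundary, and a boundary of weight zero lifts to $T(P_{\geq0}X_\fp)$.

\begin{lemma}\label{lem:lift}
Let $Y$ be a cofree $K$-spectrum. A class in
\[
\pi_aT(P_0^0Y)=\hat H^{-a}(K/H;\pi_0^HY)
\]
lifts to $\pi_aT(P_{\geq0}Y)$ if and only if it is represented by the restriction to $H$ of a class in $\pi^K_{a(1-\sigma)}Y$.
\end{lemma}

\begin{proof}
Let $Y'=\Sigma^{a\sigma-a}(P_{\geq0}Y)^H$, with its action of $K/H=C_2$. It is the connective cover of $\Sigma^{a\sigma-a}Y^H$, so $\pi_0(Y')^{hC_2}=\pi^K_{a(1-\sigma)}Y$. Since $\pi_{-1}Y'_{hC_2}=0$, this group surjects onto $\pi_0(Y')^{tC_2}=\pi_aT(P_{\geq0}Y)$.
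\end{proof}

\subsection*{Periods at a prime}
A \emph{unit class} is an element of $\pi_\star^KX_\fp$ whose underlying class is a unit of the ring $\pi_*X_\fp$.

\begin{lemma}\label{lem:unit}
Let $X=M$ or $B$, and let $\fp$ be a homogeneous prime of $S_K(X)$ with $\mu=\mu(\fp)$ finite.
\begin{enumerate}
\item Suppose $X_\fp$ has a unit class in degree $U$. Then $|U|=i|K|$ for some $i$, the virtual representation $V=U-i\rho$ is orientable, and $\pi_V^KX_\fp$ contains a class with underlying class $1$.
\item There is a unit class in degree $a(1-\sigma)$ if and only if $2^{\mu+1}\mid a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After clearing denominators, the underlying class is some $f\in\pi_*X$ outside $\fp$, on which $K$ acts through the orientation character of $U$. Monomials that are not fixed up to sign occur in $f$ in orbits of even size, and these contribute elements of $\fp$. So $f$ involves the norm of a monomial. This gives $|U|=i|K|$, and shows that $U$ and $i\rho$ have the same orientation character. By (M2), $f$ lifts to $\pi_{i\rho}^KM$. The lift is invertible in $M_\fp$, and we divide by it.

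(2) By (1) we may assume that $a=2b$ and look for a class with underlying class $1$. By Lemma \ref{lem:lift}, one exists if and only if $u^b$ lifts to $T(P_{\ge0}X_\fp)$. By \eqref{eq:pages}, this happens if and only if $2^\mu\mid b$.
\end{proof}

Let $\LL_K(\fp)$ be the set of $V\in RO(K)$ such that $M_\fp$ has a unit class in degree $V+i\rho$ for some $i$. Unit classes are invertible because $M_\fp$ is cofree, so $\LL_K(\fp)$ is a subgroup. These subgroups are compatible with restriction, and $\LL_K(\fp)\subseteq\LL_K(\fp')$ if $\fp'\subseteq\fp$.

\begin{proposition}\label{prop:extend}
Let $\fp$ be a $K$-fixed prime of finite height, and let $V\in RO(K)$ have $|V|=0$. Assume that $H$ is trivial or that $V|_H\in\LL_H(\fp)$. Then $V+a(1-\sigma)\in\LL_K(\fp)$ for some $a\in\ZZ$.
\end{proposition}

\begin{proof}
After adding $1-\sigma$ if necessary, $V$ is orientable. Put $R=M_\fp$ and $Y=\Sigma^{-V}R$. By Lemma \ref{lem:unit}(1) there is $\iota\in\pi_0^HY$ with underlying class $1$. It gives an $H$-equivalence $R\to Y$.

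By (M2), $\pi_0^HY\cong\pi_0^HR$ injects into underlying homotopy, so $\iota$ is fixed by $K/H$. It is therefore a homotopy fixed point of the Eilenberg--Mac Lane spectrum $(P_0^0Y)^H$. Multiplication by $\iota$ gives $K/H$-equivariant equivalences $(P_d^dR)^H\to(P^d_dY)^H$ for all $d$. Hence $\cE_1(Y)$ is free over $\cE_1(R)$ on $\iota$.

Suppose $r<2^{\mu(\fp)}$ and $\cE_r(Y)$ is free over $\cE_r(R)$ on a class $\iota'=u^b\iota$. Write $d_r\iota'=c\iota'$. Then
\[
0=d_rd_r\iota'=(d_rc+c^2)\iota'.
\]
The ring $\cE_r(R)$ is a domain, by \eqref{eq:pages} and Lemma \ref{lem:algebra}(1). If $r$ is not of the form $2^j-1$, then $d_rc=0$, and so $c=0$.

If $r=2^j-1$, put $v=u^{2^{j-1}}$. For degree reasons $c=c_0v^{-1}$ with $c_0\in S_K(M)_\fp/(t_1,\dots,t_{j-1})$. The equation becomes
\[
c_0(c_0+t_j)=0.
\]
If $c_0=0$ then $\iota'$ is a $d_r$-cycle, and if $c_0=t_j$ then $v\iota'$ is one. In every case $\cE_{r+1}(Y)$ is free over $\cE_{r+1}(R)$ on a class of the form $u^b\iota$.

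By induction some $u^b\iota$ survives to the page $r=2^{\mu(\fp)}$, which is zero. So it lifts to $T(P_{\geq0}Y)$, and Lemma \ref{lem:lift} gives a unit class in degree $V+2b(1-\sigma)$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\fp$ be a $K$-fixed prime of finite height $h$. Suppose that for each $1\ne K'\subseteq K$ we have a subgroup $\LL'_{K'}\supseteq\LL_{K'}(\fp)$ of $RO(K')$, compatibly with restriction, such that
\begin{itemize}
\item[(i)] $|K'|$ divides $|V|$ for every $V\in\LL'_{K'}$;
\item[(ii)] if $a(1-\sigma)\in\LL'_{K'}$, then $2^{1+2h/|K'|}$ divides $a$.
\end{itemize}
Then $\LL'_K=\LL_K(\fp)$.
\end{lemma}

\begin{proof}
Use induction on $|K|$, and let $V\in\LL'_K$. By (i) we can subtract a multiple of $\rho$ and assume $|V|=0$. By induction Proposition \ref{prop:extend} applies, so $V+a(1-\sigma)\in\LL_K(\fp)$ for some $a$. Then $a(1-\sigma)\in\LL'_K$. By (ii) and Lemma \ref{lem:unit}(2), it lies in $\LL_K(\fp)$, and hence so does $V$.
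\end{proof}

\begin{corollary}\label{cor:monotone}
If $\fp$ and $\fp'$ are $K$-fixed primes of finite heights $h\geq h'$, then $\LL_K(\fp)\subseteq\LL_K(\fp')$.
\end{corollary}

\begin{proof}
The ideal $\fp''=(t_j:j<\mu(\fp'))$ is a $K$-fixed prime of height $h'$, contained in both $\fp$ and $\fp'$. Lemmas \ref{lem:unit} and \ref{lem:rigid} give $\LL_K(\fp')=\LL_K(\fp'')$, and the latter contains $\LL_K(\fp)$.
\end{proof}

\subsection*{Comparison with $E$}
Let $G\subset\SS_n$. Since $G$ acts trivially on $E_*/\fm$, the kernel $\fp_E$ of $\pi_*M\to E_*/\fm$ is a $G$-fixed prime of height $n$.

\begin{proposition}\label{prop:compare}
We have $\LL_K(E)=\LL_K(\fp_E)$ for every $1\ne K\subseteq G$.
\end{proposition}

\begin{proof}
The map $M\to E$ and the period $\rho$ give $\LL_K(\fp_E)\subseteq\LL_K(E)$. It remains to check conditions (i) and (ii) of Lemma \ref{lem:rigid} for $\LL_K(E)$. They do not involve $G$, so we may assume $K=G$. Let
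\[
\fq=(t_1,\dots,t_{m-1})\subset S_G(B)=\FF_2[t_1,\dots,t_m],
\]
with graded residue field $\kappa=\FF_2[t_m^{\pm1}]$. Given $V\in\LL_G(E)$, we will find a unit class of $B_\fq$ in a degree $V-i\rho$. Lemma \ref{lem:unit} then gives (i) and (ii).

\emph{Step 1: a common extension.} Let $A=E\wedge M$, a commutative ring spectrum with $G$-action. By Landweber exactness $\pi_*A$ is flat over $\pi_*M$. The ring $\pi_*A\otimes_{\pi_*M}\kappa$ classifies isomorphisms between two formal groups of height $n$, so it is ind-\'etale over $\kappa$.

Over $\overline\FF_2$ we can choose such an isomorphism to be $G$-equivariant. Indeed, the two actions give two embeddings of $\mathbb Q_2(\zeta_{2^k})$ in $\mathbb D$, and these are conjugate by the Skolem--Noether theorem. This field lies in a totally ramified subfield of $\mathbb D$ of degree $n$, so its centralizer contains a uniformizer of $\mathbb D$. The conjugating element can therefore be taken in $\SS_n$.

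We obtain a $G$-stable prime $\fn$ of $\pi_*A$ over $\fq$, with trivial action on its graded residue field $\kappa'$. Here $\kappa'=\pi_*A_\fn\otimes_{\pi_*M}\kappa$ is $2$-periodic, and its degree zero part is algebraic over $\FF_2$. As this field is perfect and $t_m$ has odd weight, the $|G|$-th powers span $\kappa'$ over $\kappa$. So there are norms from the trivial group
\[
b_\alpha\in\pi^G_{i_\alpha\rho}F(EG_+,A_\fn)
\]
whose images form a basis of $\kappa'$ over $\kappa$.

\emph{Step 2: quotients of finite length.} The ring $\Lambda=(\pi_0B_\fq)^G$ is Noetherian and local, and each $\pi_dB_\fq$ is a finite $\Lambda$-module. By (M2), $\Lambda$ is a subring of $\pi_0^GM_\fq$. Choose a system of parameters $y_1,\dots,y_l$ of $\Lambda$. It is a regular sequence in the graded regular local ring $\pi_*B_\fq$.

For positive exponents $e_1,\dots,e_l$ let $Q=B_\fq/(y_1^{e_1},\dots,y_l^{e_l})$. Then $\pi_*Q$ has finite length as a graded module. By flatness and induction on length, the $b_\alpha$ define an underlying equivalence of spectra with $G$-action
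\[
\bigvee_\alpha\Sigma^{i_\alpha\rho}Q\longrightarrow A_\fn\wedge_MQ.
\]
Take a class in $\pi_V^GE$ which is an underlying unit. Its image in $\kappa'$ has a nonzero coordinate $\alpha$, and we put $U=V-i_\alpha\rho$. Map the class to $A_\fn\wedge_MQ$ and project to the summand $\alpha$. Since $Q$ is cofree, we obtain, for every choice of exponents, a class in $\pi_U^GQ$ with nonzero image in $\kappa$.

\emph{Step 3: removing the parameters.} Let $Q'=B_\fq/(y_1^{e_1},\dots,y_{i-1}^{e_{i-1}})$, and suppose that $Q'/y_i^e$ has such a class for every $e$. By \eqref{eq:retract}, $\pi^G_{U-1}Q'$ is a finite $\Lambda$-module, so its $y_i$-power torsion is killed by $y_i^{e-1}$ for large $e$. The projection $Q'/y_i^e\to Q'/y_i$ multiplies the boundary of our class by $y_i^{e-1}$. Hence the projected class lifts to $\pi_U^GQ'$, with the same image in $\kappa$. Descending induction on $i$ gives a unit class in $\pi_U^GB_\fq$.
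\end{proof}

\section{Euler characteristic computation}

In this section $\fp$ is a $G$-fixed prime of height $n$. Let $V\in\LL_G(\fp)$ have $|V|=0$. It is orientable by Lemma \ref{lem:unit}. Consider the $M$-module
\[
L=\tau_{\geq0}F(EG_+,\Sigma^VB).
\]

\begin{proposition}\label{prop:twisted}
There is an equivalence $L\wedge_MZ\simeq\HZ$.
\end{proposition}

\begin{proof}
The underlying spectra agree. We assume the statement over $H$ and prove it over $K$.

By (M2), the slices of $L$ over $H$ are the $\HZ\wedge W_d(J)$. The generator $\iota$ of $\pi_0^HL=\ZZ_{(2)}$ is fixed by $K/H$. As in Proposition \ref{prop:extend}, multiplication by $\iota$ identifies the $H$-fixed points of the summands $\HZ\wedge W_d(J)$ of the slices of $M$ with those of the slices of $L$, equivariantly for $K/H$. The generators $\gamma^ar_i$ with $i\notin J$ annihilate $\iota$ in $\cE_1(L)$, since this can be checked on underlying homotopy. Thus $\cE_1(L)\cong\cE_1(B)\iota$ as $\cE_1(M)$-modules.

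We claim that $d_r\iota=0$ for $r<2^\nu$. Otherwise take the least $r$ for which this fails, with $2^{j-1}\le r<2^j$ and $j\le\nu$. By \eqref{eq:pages}, $d_r\iota$ is a power of $u$ times $c\iota$, for a nonzero element
\[
c\in S_K(B)/(t_1,\dots,t_{j-1}).
\]
Since $t_j$ is not a zero divisor in this ring, $c$ stays nonzero at some homogeneous prime $\fp'$ not containing $t_j$. This prime has height $j|K|/2\le n$, so $V|_K\in\LL_K(\fp')$ by Corollary \ref{cor:monotone}. By cofreeness $L_{\fp'}\simeq\Sigma^VB_{\fp'}$. Applying Lemma \ref{lem:unit}(1) to $-V$, we find a class in $\pi_0^KL_{\fp'}$ with the same underlying class as $\iota$. So $\iota$ is a permanent cycle in $\cE_r(L)_{\fp'}$, a contradiction.

It follows that
\[
\cE_{2^\nu}(L)\cong S_K(B)/(t_1,\dots,t_\nu)\,[u^{\pm2^\nu}].
\]
The spectral sequence converges to $\pi_*T(L)$, because $T(L)$ is the limit of $T$ applied to the slice sections of $L$, and these spectra have finite homotopy groups. The class $u^{2^\nu}$ has stem $2^{\nu+1}$, so Lemma \ref{lem:algebra}(3) gives a gap:
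\begin{equation}\label{eq:gap}
\pi_iT(L)=0\qquad\text{for } -2-\nu-\omega<i<0.
\end{equation}

Let $Y$ be the cofiber of $L\to F(E(K/H)_+,L)$. It is trivial over $H$. By the definition of $L$ we have $L^K=\tau_{\geq0}(L^H)^{hK/H}$. Since $(L^H)_{hK/H}$ is connective,
\[
Y^K\simeq\tau_{<0}(L^H)^{hK/H}\simeq\tau_{<0}T(L).
\]
By (M4), the spectrum $(Y\wedge_MZ)^K$ is built from finitely many $\Sigma^iY^K$ with $i\le\nu+\omega$. By \eqref{eq:gap} it is concentrated in degrees $\le-2$. As $Z$ is finite, this spectrum is the cofiber of
\[
(L\wedge_MZ)^K\longrightarrow\big((L\wedge_MZ)^H\big)^{hK/H}=H\ZZ_{(2)}^{hC_2}.
\]
The source is connective. It is therefore $H\ZZ_{(2)}$, and restriction to $H$ is an isomorphism.
\end{proof}

\begin{corollary}\label{cor:cover}
The map $B\to\tau_{\geq0}F(EG_+,B)$ is an equivalence.
\end{corollary}

\begin{proof}
Take $V=0$. The cofiber is connective and vanishes after smashing with $Z$, so it is zero by (M2).
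\end{proof}

This was known for $G=C_2$ \cite{GM}. In general it was proved in large degrees in \cite{CH}, where the statement above is left open.

\begin{proposition}\label{prop:integral}
If $V\in\LL_G(\fp)$, then $\Theta_j(V)\in\ZZ$ for $1\le j\le k$.
\end{proposition}

\begin{proof}
Since $z_j(\rho)=0$, Lemma \ref{lem:unit} lets us assume that $|V|=0$ and that $V$ is orientable. So $V=\sum c_\lambda(2-\lambda)$, where $\lambda$ runs over the two-dimensional rotation representations, including $2\sigma$. By Lemma \ref{lem:unit}(2), Proposition \ref{prop:extend} and induction on the subgroup, a positive multiple of each $2-\lambda$ lies in $\LL_G(\fp)$. Adding sufficiently divisible multiples, we may assume that all $c_\lambda\geq0$.

Now $\Sigma^VB$ is connective, so it maps to $L$. Let $C$ be the cofiber. Its underlying spectrum is trivial. By Proposition \ref{prop:twisted}, $C\wedge_MZ$ is the cofiber of a map $\Sigma^V\HZ\to\HZ$ which is an underlying equivalence. Such a map is determined by its underlying degree, so up to a unit it is multiplication by $\prod u_\lambda^{c_\lambda}$.

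The homotopy groups of $C\wedge_MZ$ are finite, and by (M2) the same holds for $C$. By Corollary \ref{cor:cover}, the cofiber of $B\to F(EG_+,B)$ is bounded above. It remains so after smashing with $S^V$, so $C$ is bounded above. Thus $C$ has only finitely many nonzero homotopy Mackey functors, all of them finite.

For any $G$-spectrum $X$ with this property, define the integers
\[
\chi_j(X)=\sum_i(-1)^i\log_2\big|\pi_i^{C_{2^j}}X\big|,\qquad\psi_j(X)=2\chi_j(X)-\chi_{j-1}(X).
\]
Let $K=C_{2^j}$. The function $\psi_j$ is additive in cofiber sequences and vanishes on $K$-spectra induced from $H$. Hence $\psi_j(\Sigma^UX)=(-1)^{|U^K|}\psi_j(X)$. By (M4), $Z$ has $2^{n_j}$ cells that are not induced, and each has $|U^K|$ even. So
\begin{equation}\label{eq:koszul}
\psi_j(C\wedge_MZ)=2^{n_j}\psi_j(C).
\end{equation}

The left side is additive in $V$, and we compute it for $V=2-\lambda$, where $\lambda$ has kernel $C_{2^a}$. The cofiber of $u_\lambda\colon\Sigma^2\HZ\to\Sigma^\lambda\HZ$ has homotopy only in degree zero. For the subgroup $C_{2^j}$ this group is cyclic of order $2^{\max(j-a,0)}$. So $\psi_j$ is $j-a+1$ for $j>a$, and zero otherwise. On the other hand, $z_i(2-\lambda)$ is $0$ for $i\le a$, is $4$ for $i=a+1$, and is $2$ for $i>a+1$. In general, then, the left side of \eqref{eq:koszul} is $(z_1+\dots+z_j)/2$, where $z_i=z_i(V)$. We conclude that
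\[
\chi_0(C)=0,\qquad\chi_j(C)=\frac{\chi_{j-1}(C)}2+\frac{z_1+\dots+z_j}{2^{n_j+2}}.
\]
Comparing this with the definition of $\Theta_j$ gives
\begin{equation}\label{eq:difference}
\chi_j(C)-\Theta_j(V)=\sum_{1\le l<i\le j}\frac{z_l}{2^{n_i+2+j-i}}.
\end{equation}

Assume inductively that $\Theta_l(V)\in\ZZ$ for $l<j$. Then $2^{n_l+1}$ divides $z_l=2^{n_l+1}(2\Theta_l-\Theta_{l-1})$. For $l<i\le j$ we have $n_l\geq2n_i$ and $n_i\geq2^{j-i}\geq j-i+1$, so $n_l+1\geq n_i+2+j-i$. Every term on the right of \eqref{eq:difference} is therefore an integer, and so is $\Theta_j(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
For $K=C_{2^j}\subseteq G$, let $\LL'_K$ be the group of $V\in RO(K)$ with $\Theta_1(V),\dots,\Theta_j(V)\in\ZZ$. These groups are compatible with restriction. Propositions \ref{prop:compare} and \ref{prop:integral}, applied with $K$ in place of $G$, give $\LL_K(E)\subseteq\LL'_K$.

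If $V\in\LL'_K$, then $2^{n_i+1}\mid z_i(V)$ for $i\le j$, and
\[
|V|=2^j|V^K|-\sum_{i\le j}2^{i-1}z_i(V)
\]
is divisible by $2^j$ because $n_i+i\geq j$. Also $\Theta_j(a(1-\sigma))=a/2^{n_j+1}$. So conditions (i) and (ii) of Lemma \ref{lem:rigid} hold. With Proposition \ref{prop:compare} we get $\LL'_G=\LL_G(\fp_E)=\LL_G(E)$.
\end{proof}

\section{Spanier--Whitehead dual of $E^{hF}$ for $F\subset\GG_n$}

Let $F\subset\GG_n$ be finite, with $P\subseteq F_0$ as before. Put $q=[F_0:P]$, a divisor of $2^n-1$. For even $s$, the group $F_0$ acts trivially on $\pi_sE/\fm$ if and only if $2q\mid s$.

\begin{corollary}\label{cor:period}
Suppose that $P$ is cyclic of order $2^k\geq2$. Then $\Sigma^sE^{hF}\simeq E^{hF}$ if and only if $2^{n+k+1}q$ divides $s$.
\end{corollary}

\begin{proof}
For an integer $s$ we have $\Theta_j(s)=s\sum_{i\le j}2^{-(n_i+2+j-i)}$. The term $i=1$ has strictly the largest denominator, so $\Theta_j(s)$ is an integer if and only if $2^{n+j+1}\mid s$. Now apply Theorem \ref{thm:lattice} and Lemma \ref{lem:modules}.
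\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (D1), (D2) and Lemma \ref{lem:modules}, we have $DE^{hF}\simeq\Sigma^sE^{hF}$ if and only if
\begin{equation}\label{eq:criterion}
DE^{hP}\simeq\Sigma^sE^{hP}\qquad\text{and}\qquad2q\mid s+n^2.
\end{equation}
The same lemma shows that an equivalence $DE^{hF}\simeq\Sigma^sE^{hF}$ implies one for every subgroup of $F$.

For $G=C_{2^k}\subset\SS_n$ with $k\geq1$, (D3) and Lemma \ref{lem:modules} show that $DE^{hG}\simeq\Sigma^sE^{hG}$ if and only if $\fg+s\in\LL_G(E)$. We have $|\fg|=n^2$ and $\dim\fg^{C_{2^j}}=n^2/2^{j-1}$ for $j\geq1$, so
\[
z_1(\fg+s)=n^2+s,\qquad z_j(\fg+s)=s\quad(j\geq2).
\]

(1) Here $|P|\le2$, and $s=-n^2$ satisfies \eqref{eq:criterion}.

(3) Suppose that $F_0$ contains $C_4$ and that $DE^{hF}\simeq\Sigma^sE^{hF}$. By Theorem \ref{thm:lattice} for $C_4$, the numbers
\[
\Theta_1=\frac{n^2+s}{2^{n+2}},\qquad2\Theta_2-\Theta_1=\frac{s}{2^{n/2+1}}
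\]
are integers. Hence $2^{n/2+1}$ divides $n^2$. If $2^a$ is the exact power of $2$ dividing $n$, this says $n\le4a-2$. Since $n\geq2^a$ we get $a\le3$, and the only solutions are $n=2,4,8$.

(2) The numbers $s_n+n^2$ are $48$, $1920$ and $-522240$. They are divisible by $2(2^n-1)=6$, $30$ and $510$ respectively, so the second condition of \eqref{eq:criterion} holds. The first holds for trivial $P$ by (D2).

Let $P$ be cyclic and nontrivial, so that its order is at most $2n$. The table gives $\Theta_j(\fg+s)$ for all $j$ with $2^j\le 2n$, and its last column is the integer period for $C_{2n}$.
\[
\begin{array}{c|c|cccc|c}
n&s&\Theta_1&\Theta_2&\Theta_3&\Theta_4&\text{period}\\ \hline
2&12&1&2&&&32\\
4&112&2&8&18&&256\\
8&1984&2&32&140&318&8192
\end{array}
\]
All the $\Theta_j$ are integers, so $DE^{hP}\simeq\Sigma^sE^{hP}$. In each row $s_n$ is congruent to $s$ modulo the last entry, so Corollary \ref{cor:period} gives $DE^{hP}\simeq\Sigma^{s_n}E^{hP}$.

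It remains to treat $P\cong Q_8$, which among these heights occurs only at $n=2$. Any two quaternion subgroups of $\SS_2$ are conjugate in $\mathbb D^\times$ by the Skolem--Noether theorem. They are then conjugate in $\SS_2$, because the uniformizer $1+i$ normalizes $Q_8$. So we may assume $P\subset G_{48}$, and $DE^{hP}\simeq\Sigma^{44}E^{hP}$ by \cite{Bob}.
\end{proof}

\end{document}
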